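\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The linear KdV-type equation]{An elementary proof of the sharp
well-posedness condition for the linear KdV-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhunov showed that a Mizohata-type condition governs the well-posedness of the
linear KdV-type equation with variable coefficients in $H^s(\R)$. A short proof
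of his results is given for all real $s$, including local smoothing and
ill-posedness. It uses neither pseudodifferential calculus nor a reduction to
constant dispersion. The main tools are long division of differential
operators, integration by parts and the three lines theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the initial value problem
\begin{equation}\label{eq}
  \begin{cases}
    Pu:=\dt u+Lu=f \text{ on } (0,T)\times\R,\\
    u(0)=u_0,
  \end{cases}
  \qquad L=\sum_{j=0}^3a_j(t,x)\dx^j,
\end{equation}
with real coefficients and with $a_3$ bounded away from zero. A wave packet of
frequency $\xi$ has speed $3\abs{a_3}\xi^2$ and growth rate $a_2\xi^2$. In
crossing an interval $I$ it should therefore gain a factor of about
$\exp\int_I a_2/(3\abs{a_3})$, and well-posedness should depend on whether these
factors are bounded. Mizohata \cite{Miz} treats the corresponding condition for
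the Schr\"odinger equation.

After work of Craig--Goodman \cite{CG} on the case $a_2=a_1=0$ and of
Craig--Kappeler--Strauss \cite{CKS} on the case $a_2\le0$, this prediction was
confirmed in every $H^s(\R)$ by Akhunov \cite{Akh}. Ambrose--Wright \cite{AW}
treated the periodic problem in $H^n$ for integers $n\ge4$. For constant $a_3$
and complex, time independent lower order coefficients, $L^2$ well-posedness was
characterized by Mizuhara \cite{Mzh}; see Kim \cite{Kim} for higher order
equations.

In \cite{Akh}, well-posedness comes from a gauged $L^2$ estimate, the symbolic
calculus and $L^2$ boundedness of pseudodifferential operators, and an existence
theorem quoted from \cite{Hor}. Ill-posedness is proved for constant dispersion
in $L^2$, transferred to \eqref{eq} by a time dependent change of variables, and
moved to $H^s$ by the calculus again. Here the same results are obtained without
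this apparatus, by means of two observations.
\begin{itemize}
\item It is enough to estimate solutions at even integer orders. There the
calculus reduces to two steps of long division, on the right for positive orders
and on the left for negative ones. A single weighted energy inequality then
gives uniqueness, existence and smoothing, and the three lines theorem supplies
all other orders.
\item An explicit wave packet, built from the coefficients at $t=0$, can be
measured directly in every $H^s$. So ill-posedness needs no model equation, no
transformation of \eqref{eq} and no commutators.
\end{itemize}

Several ingredients are borrowed. The weight \eqref{w} is the inverse square of
the gauge of \cite{Akh}, with the order dependent power of $a_3$ that appears in
\cite{AW}. Smoothing by a monotone weight is due to Kato \cite{Kato}. Existence
by duality is classical \cite[\S23.1]{Hor}, as is the use of interpolation to
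reach fractional orders (see \cite{BS} for KdV). The packet is that of
\cite{Akh} with time frozen. Freezing is also suggested by Jeong--Oh \cite{JO},
whose method of testing solutions against a packet replaces the Duhamel argument
of \cite{Akh}.

Section \ref{main} contains the statements, and Sections \ref{well} and
\ref{ill} contain the two proofs.

\section{Main results}\label{main}

Let $\B^N$ be the space of $C^N$ functions on $\R$ whose derivatives of order
$0,\dots,N$ are bounded, and let $\B=\bigcap_N\B^N$. Put
$\jap{x}=(1+x^2)^{1/2}$, let $J^z$ be the Fourier multiplier $\jap{\xi}^z$, and
let $\norm{u}_s=\norm{J^su}_{L^2}$ be the norm of $H^s$. The $L^2$ pairing, and
its extension to $H^s\times H^{-s}$, is $(\cdot,\cdot)$. Recall that functions in
$\B^N$ act boundedly on $H^s$ by multiplication when $N\ge\abs s$. Primes denote
derivatives in $x$, and spaces such as $C^0H^s$ refer to the time interval
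$[0,T]$. Data are measured in
\[
  X^s=H^s\times L^1H^s,\qquad
  \norm{(u_0,f)}_{X^s}=\norm{u_0}_s+\int_0^T\norm{f(t)}_s\,dt .
\]
Finally, $\D$ consists of the restrictions to $[0,T]\times\R$ of functions in
$C_c^\infty(\R^2)$. Solutions may be complex valued; the real case follows by
taking real and imaginary parts.

The hypotheses are those of \cite{Akh}.
\begin{description}
\item[(A1)] $\Lambda^{-1}\le\abs{a_3}\le\Lambda$ on $[0,T]\times\R$ for some
$\Lambda\ge1$.
\item[(A2)] Every $a_j$ lies in $C^0\B$. Also $a_3\in C^1\B^1$ and
$a_2\in C^1\B^0$.
\item[(A3)] $\int_0^x a_2(t,y)/\abs{a_3(t,y)}\,dy\in C^1L^\infty$.
\end{description}
In particular $a_3$ has one sign. Constants may depend on finitely many of the
norms in these hypotheses, but do not otherwise depend on $T$.

\begin{thm}\label{P}
Assume (A1)--(A3) and let $s\in\R$. For each $(u_0,f)\in X^s$, problem
\eqref{eq} has exactly one distributional solution $u\in C^0H^s$. For every
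$\delta>\frac12$ it satisfies $\jap{x}^{-\delta}u\in L^2H^{s+1}$ and
\begin{equation}\label{est}
  \sup_{0\le t\le T}\norm{u(t)}_s+\norm{\jap{x}^{-\delta}\dx u}_{L^2H^s}
  \le Ce^{CT}\norm{(u_0,f)}_{X^s},\qquad C=C(s,\delta).
\end{equation}
\end{thm}

The choice $\delta=1$ bounds the first term with a constant $C(s)$. The next
theorem gives the converse direction.

\begin{thm}\label{Neg}
Assume (A1), (A2) and
\begin{description}
\item[(A3N)] $\sup_I\int_I a_2(0,x)/\abs{a_3(0,x)}\,dx=\infty$, where $I$ runs
over bounded intervals.
\end{description}
Then \eqref{eq} is ill-posed in $H^s$ for all $s\in\R$ and $T>0$. Specifically,
for every constant $C>0$:
\begin{enumerate}
\item[(a)] there are $u\in\D$ and $t_*\in(0,T]$ with
$\norm{u(t_*)}_s>C\big(\norm{u(0)}_s+\int_0^{t_*}\norm{Pu}_s\,dt\big)$;
\item[(b)] the initial values of those solutions $u\in C^0H^s$ of $Pu=0$ that
obey $\sup_t\norm{u(t)}_s\le C\norm{u(0)}_s$ are not dense in $H^s$.
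\end{enumerate}
\end{thm}

\begin{remark}
These are Theorems 1 and 4 of \cite{Akh} (arXiv numbering), where (A3N) is stated
with the intervals $[0,x]$. Part (a) is the failure of the inhomogeneous
estimate, in the form proved in \cite[\S4.2]{Akh}. That section also excludes a
bound $\norm{u(t)}_s\le C(t,t_0)\norm{u(t_0)}_s$, with continuous $C(t,t_0)$,
for solutions of $Pu=0$. It does so using solution operators from each time
$t_0$, and thus presupposes solvability. The assertion is understood in the same
way here. Part (b) yields it as soon as solutions exist for a dense set of data
at $t_0=0$.
\end{remark}

\section{Well-posedness}\label{well}

Fix $\delta>\frac12$ and put $\rho=\jap{x}^{-\delta}$, so that
$\rho\in\B\cap L^2$. Theorem \ref{P} will be deduced from the following
\textit{a priori} estimate.

\begin{prop}\label{apri}
Assume (A1)--(A3) and let $k\in2\mathbb Z$. Every $u\in C^0H^{k+3}\cap C^1H^k$
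satisfies \eqref{est} with $s=k$ and $(u_0,f)=(u(0),Pu)$.
\end{prop}

Even orders are convenient because $J^2=1-\dx^2$ is a differential operator.

\begin{lem}\label{div}
Let $k\in2\mathbb Z$, and let $M=\sum_{j=0}^3\alpha_j\dx^j$ have real
coefficients in $C^0\B$. Then
\[
  J^kMJ^{-k}=M+k\alpha_3'\dx^2+c\,\dx+B,
\]
where $c\in C^0\B$ is real and $B$ is bounded on $L^2$, uniformly in $t$. If
$\alpha_3=\alpha_2=0$, then $c=0$.
\end{lem}

\begin{proof}
Let $m=\abs k$. The differential operator $J^m$ has leading term $\pm\dx^m$, so
the real differential operator $Q=J^mM-MJ^m$ has leading term
$\pm m\alpha_3'\dx^{m+2}$. Divide $Q$ by $J^m$ on either side, cancelling first
the term of order $m+2$ and then that of order $m+1$:
\[
  Q=(m\alpha_3'\dx^2+c_+\dx)J^m+R_+=J^m(m\alpha_3'\dx^2+c_-\dx)+R_- .
\]
Here $R_\pm$ have order at most $m$, and all coefficients are real and lie in
$C^0\B$. If $\alpha_3=\alpha_2=0$, then $Q$ already has order at most $m$, and
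$c_\pm=0$. The operators $R_+J^{-m}$ and $J^{-m}R_-=(R_-^*J^{-m})^*$ are bounded
on $L^2$. The lemma now follows from $J^mMJ^{-m}=M+QJ^{-m}$ and
$J^{-m}MJ^m=M-J^{-m}Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apri}]
By Lemma \ref{div}, the function $v=J^ku\in C^0H^3\cap C^1L^2$ solves
\[
  \dt v+L_kv+Bv=J^kf,\qquad L_k=a_3\dx^3+b_2\dx^2+b_1\dx,\qquad b_2=a_2+ka_3',
\]
where $b_1\in C^0\B$ is real and $B$, which now includes $a_0$, is uniformly
bounded on $L^2$. Define
\begin{equation}\label{w}
  w=\abs{a_3}^{\frac{2k}3-1}\exp\int_0^x\frac{2a_2+\rho^2}{3a_3}\,dy,
  \qquad\text{so that}\qquad 3(a_3w)'-2b_2w=\rho^2w .
\end{equation}
By (A1)--(A3) and $\rho\in\B\cap L^2$, one has $\log w\in C^1L^\infty\cap C^0\B$.
Hence $w$, $1/w$, $\dt w$ and all $x$-derivatives of $w$ are bounded. The
identities
\begin{gather*}
  2\re(v'\bar v)=(\abs v^2)',\qquad
  2\re(v''\bar v)=(\abs v^2)''-2\abs{v'}^2,\\
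  2\re(v'''\bar v)=(\abs v^2)'''-3(\abs{v'}^2)',
\end{gather*}
integration by parts and \eqref{w} give
\[
  2\re(L_kv,wv)=\int\rho^2w\abs{v'}^2dx
  -\int\big[(a_3w)'''-(b_2w)''+(b_1w)'\big]\abs v^2dx .
\]
The bracket is bounded, and so
\[
  \frac d{dt}\int w\abs v^2dx+\int\rho^2w\abs{v'}^2dx
  \le C\norm v_0\big(\norm v_0+\norm f_k\big).
\]
For $\eps>0$, the function
$Y(t)=\big(\eps+\int w\abs v^2dx+\int_0^t\!\int\rho^2w\abs{v'}^2dx\,d\tau\big)^{1/2}$
therefore satisfies $dY/dt\le C(Y+\norm f_k)$. Apply Gronwall's lemma and let
$\eps\to0$. This bounds $\sup_t\norm v_0+\norm{\rho v'}_{L^2L^2}$ by the right
side of \eqref{est}. Finally $\norm u_k=\norm v_0$, and Lemma \ref{div} with
$M=\rho\dx$ gives $\norm{\rho u'}_k\le\norm{\rho v'}_0+C\norm v_0$. Integration
in time produces a factor $1+\sqrt T$, which is absorbed in $Ce^{CT}$.
\end{proof}

The formal adjoint $L^*=-a_3\dx^3+(a_2-3a_3')\dx^2+\cdots$ inherits (A1) and (A2)
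from $L$. It then also inherits (A3), because
$\int_0^xa_3'/a_3\,dy=\log\big(a_3(t,x)/a_3(t,0)\big)$ lies in $C^1L^\infty$. If
one of $u,\varphi$ is in $\D$ and the other is in some $C^1H^\sigma$, then
\begin{equation}\label{green}
  \frac d{dt}(u,\varphi)=(Pu,\varphi)+\big(u,(\dt-L^*)\varphi\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{P}]
\emph{Uniqueness.} If $u\in C^0H^s$ has zero data, then
$\dt u=-Lu\in C^0H^{s-3}$. Proposition \ref{apri} with an even $k\le s-3$ gives
$u=0$.

For existence and \eqref{est}, it suffices to find a linear space of solutions in
$C^0H^s$ that satisfy \eqref{est} and whose data are dense in $X^s$. Indeed, when
the data converge, $u$ and $\rho u'$ converge in $C^0H^s$ and $L^2H^s$
respectively, and \eqref{eq} and \eqref{est} pass to the limit. Then
$\rho u\in L^2H^{s+1}$ as well, since $\rho u$ and $(\rho u)'=\rho'u+\rho u'$ lie
in $L^2H^s$.

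\emph{Even $s=k$.} The space $\D$ will do. By Proposition \ref{apri}, it is
enough to show that its data are dense in the Hilbert space $H^k\times L^2H^k$,
which embeds densely in $X^k$. Suppose that
$(g,\varphi)\in H^{-k}\times L^2H^{-k}$ annihilates them:
\[
  (u(0),g)+\int_0^T(Pu,\varphi)\,dt=0\qquad\text{for all }u\in\D .
\]
Then $\dt\varphi=L^*\varphi$ in distributions. Hence $\varphi\in C^0H^{-k-3}$,
and in turn $\varphi\in C^1H^{-k-6}$. By \eqref{green},
$(u(0),g-\varphi(0))+(u(T),\varphi(T))=0$ for all $u\in\D$, so $\varphi(T)=0$ and
$g=\varphi(0)$. Thus $\varphi(T-t)$ solves \eqref{eq} with zero data for the
operator $L^*(T-t)$, which satisfies (A1)--(A3). By uniqueness $\varphi=0$, and
so $g=0$.

\emph{Real $s$.} Fix an even $m>\abs s$. The data $d\in X^s$ whose Fourier
transforms in $x$ vanish outside a bounded interval form a dense subspace. For
such $d$, the map $z\mapsto J^{s-z}d\in X^{m+2}$ is entire, and bounded on the
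strip $\abs{\re z}\le m$. By the even case, the same is true of the solution
$u_z\in C^0H^{m+2}$ with data $J^{s-z}d$. The operators $J^z\colon H^{m+1}\to L^2$
are holomorphic in $z$, with norm at most $1$, for $\re z<m+1$. Therefore
\[
  F(z)=\big(J^zu_z,\;J^z(\rho u_z')\big)\in C^0L^2\times L^2L^2
\]
is holomorphic near the strip and bounded on it. On the lines $\re z=\pm m$,
estimate \eqref{est} at the orders $\pm m$ gives
\[
  \norm{F(z)}\le Ce^{CT}\norm{J^{s-z}d}_{X^{\pm m}}=Ce^{CT}\norm d_{X^s}.
\]
By the three lines theorem, a bounded holomorphic function on a strip, with
values in a Banach space, is bounded by its supremum on the two edges. So the
last inequality holds at $z=s$, where it is \eqref{est} for the solution with
data $d$.
\end{proof}

\section{Ill-posedness}\label{ill}

Only (A1) and (A2) are assumed in this section. Write $a=a_3(0,\cdot)$ and
$b=a_2(0,\cdot)$, and set
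\[
  G(I)=\exp\int_I\frac{b}{3\abs a}\,dx .
\]
The next proposition shows that this gain is attained in every $H^s$.

\begin{prop}\label{packet}
For each $s\in\R$ there is a constant $K$ with the following property. Given a
bounded interval $I$ of positive length and $\eps>0$, there are $u\in\D$ and
$t_*\in(0,T]$ such that
\[
  \norm{u(0)}_s=1,\qquad K^{-1}G(I)\le\norm{u(t_*)}_s\le K\,G(I),\qquad
  \int_0^{t_*}\norm{Pu}_s\,dt\le\eps .
\]
\end{prop}

\subsection{The wave packet}
Fix an integer $m>\abs s$. With the real cube root, define the phase and the
amplitude
\[
  y(x)=\int_0^xa^{-1/3},\qquad
  A(x)=\abs{a(x)}^{1/3}\exp\Big(-\int_0^x\frac b{3a}\Big).
\]
The functions $y'$, $1/y'$ and $A'/A$ belong to $\B$, and
\begin{equation}\label{go}
  a\,y'^3=1,\qquad 3a\frac{A'}A+3a\frac{y''}{y'}+b=0 .
\end{equation}

\begin{lem}\label{osc}
There is a constant $C$ such that, for $0\ne V\in C_c^\infty(\R)$, $\lambda\ge1$
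and $\abs\sigma\le m$,
\[
  C^{-1}\lambda^\sigma\norm V_0^2/\norm V_m\le\norm{e^{i\lambda y}V}_\sigma
  \le C\lambda^\sigma\norm V_m .
\]
\end{lem}

\begin{proof}
For $\sigma=m$ the upper bound follows from the Leibniz rule. Integrating by
parts $m$ times with $e^{i\lambda y}=(i\lambda y')^{-1}\dx e^{i\lambda y}$ gives
$\abs{(e^{i\lambda y}V,g)}\le C\lambda^{-m}\norm V_m\norm g_m$, which is the
upper bound for $\sigma=-m$. H\"older's inequality on the Fourier side gives it
for the intermediate $\sigma$. The lower bound then follows from
$\norm V_0^2\le\norm{e^{i\lambda y}V}_\sigma\norm{e^{i\lambda y}V}_{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{packet}]
Fix $0\ne\psi\in C_c^\infty(\R)$ and put $V_\eta(x)=A(x)\psi(y(x)-\eta)$. For
$p\in\R$, the support of $V_{y(p)}$ lies within a fixed distance of $p$. Since
$A'/A\in\B$, on this support $A\approx A(p)$ and each derivative of $A$ is
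$O(A(p))$. Hence $\norm{V_{y(p)}}_0\approx\norm{V_{y(p)}}_m\approx A(p)$, and
Lemma \ref{osc} gives
\begin{equation}\label{size}
  \norm{e^{i\lambda y}V_{y(p)}}_s\approx\lambda^sA(p),
  \qquad\text{uniformly in }p\in\R\text{ and }\lambda\ge1 .
\end{equation}
Label the endpoints $x_0,x_1$ of $I$ so that $y(x_0)>y(x_1)$, and let
\[
  u=e^{i(\lambda y+\lambda^3t)}V,\qquad V=V_{y(x_0)-3\lambda^2t},\qquad
  t_*=\frac{y(x_0)-y(x_1)}{3\lambda^2},
\]
with $\lambda$ so large that $t_*\le T$. For either sign of $a$, \eqref{size}
gives
\[
  \norm{u(t_*)}_s/\norm{u(0)}_s\approx A(x_1)/A(x_0)\approx G(I),
\]
with constants independent of $I$ and $\lambda$. This determines $K$.

From now on $0\le t\le t_*$, and implied constants may depend on $I$. Write
$Pu=e^{i(\lambda y+\lambda^3t)}R$. Differentiation gives
\[
  R=i\lambda^3(1-a_3y'^3)V
  +\Big[\dt V-\lambda^2\big(3a_3y'^2V'+3a_3y'y''V+a_2y'^2V\big)\Big]+O(\lambda),
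\]
where the remainder is $O(\lambda)$ in every $H^N$. In particular
$\norm R_{4m}=O(\lambda^3)$. Now $\dt V=3\lambda^2(V'-VA'/A)/y'$. So by
\eqref{go} the first two terms of $R$ vanish when $a_3,a_2$ are replaced by
$a,b$. By (A2), $\abs{a_3-a}+\abs{a_2-b}\le Ct_*=O(\lambda^{-2})$. It follows
that $\norm R_0=O(\lambda)$, and H\"older's inequality yields
\[
  \norm R_m\le\norm R_0^{3/4}\norm R_{4m}^{1/4}=O(\lambda^{3/2}).
\]
By Lemma \ref{osc}, $\int_0^{t_*}\norm{Pu}_s\,dt=O(\lambda^{s-1/2})$, whereas
$\norm{u(0)}_s\approx\lambda^sA(x_0)$. It remains to divide $u$ by
$\norm{u(0)}_s$ and take $\lambda$ large.
\end{proof}

\subsection{Proof of ill-posedness}

\begin{proof}[Proof of Theorem \ref{Neg}]
Condition (A3N) says that $G(I)$ is unbounded, so (a) follows from Proposition
\ref{packet} with $\eps=1$.

For (b), apply the proposition at order $-s$ to
$-L^*=a_3\dx^3+(3a_3'-a_2)\dx^2+\cdots$. Its gain over $I$ is at most
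$\Lambda^2/G(I)$, by (A1). Hence for every $\eps>0$ there are $\varphi\in\D$ and
$t_*\in(0,T]$ with
\[
  \norm{\varphi(0)}_{-s}=1,\qquad
  \norm{\varphi(t_*)}_{-s}+\int_0^{t_*}\norm{(\dt-L^*)\varphi}_{-s}\,dt\le\eps .
\]
Take $\eps=1/(2C)$. Any solution $u$ as in (b) lies in $C^1H^{s-3}$, and
integrating \eqref{green} over $[0,t_*]$ gives
\[
  \abs{(u(0),\varphi(0))}\le\eps\sup_t\norm{u(t)}_s\le\tfrac12\norm{u(0)}_s .
\]
Since $\norm{\varphi(0)}_{-s}=1$, this cannot hold for a dense set of
$u(0)\in H^s$.
\end{proof}

\end{document}
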